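\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Pen}{{\mathcal P}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\ev}{\operatorname{ev}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}

\begin{document}
\title[Symplectic $s$-cobordisms and pencils of lines]
{Symplectic $s$-cobordisms of elliptic $3$-manifolds and pencils of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chen's theorem that a symplectic $s$-cobordism from
an elliptic $3$-manifold to itself, with the canonical contact structure on
both ends, is diffeomorphic to a product. We close up the universal cover to
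a homology $\CP^2$, in which the pseudoholomorphic lines through one point
carry a canonical flow. This flow commutes with the deck transformations and
trivializes the cobordism. The proof treats all fundamental groups at once
and uses neither orbifolds nor Seiberg--Witten theory.
\end{abstract}
\maketitle

\section{Introduction: background and main result}

A compact cobordism is an $h$-cobordism if it is homotopy equivalent, by
inclusion, to each of its two ends. It is an $s$-cobordism if in addition its
Whitehead torsion vanishes. The $s$-cobordism theorem, a basic tool of
high-dimensional topology, says that an $s$-cobordism of dimension at least
six is a product.

In dimension four this fails, already when the ends are elliptic
$3$-manifolds, that is, quotients of $\s^3$ by finite groups acting freely
and orthogonally. Cappell and Shaneson \cite{CS} and Kwasik and Schultz
\cite{KS} found topological $s$-cobordisms between such manifolds which are
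not products. Chen \cite{C1,C2} discovered that no nontrivial example can
carry a symplectic structure which is standard along the boundary. Our
purpose is to give a short proof of his theorem.

We first fix the terminology. Let
$\lambda_0=\frac{\sqrt{-1}}{4}\sum_{j=1}^2(x_j\,d\bar x_j-\bar x_j\,dx_j)$ on
$\C^2$, and let $\alpha_0$ be its restriction to the unit sphere $\s^3$. If a
finite group $G\subset U(2)$ acts freely on $\s^3$, then $\ker\alpha_0$
descends to the \emph{canonical contact structure} on $\s^3/G$. A
\emph{symplectic cobordism} from $(Y_-,\xi_-)$ to $(Y_+,\xi_+)$ is a compact
symplectic $4$-manifold $(W,\omega)$ with $\partial W=Y_+-Y_-$ which admits,
near $\partial W$, a vector field $v$ transverse to the boundary and
satisfying ${\mathcal L}_v\omega=\omega$ and
$\xi_\pm=\ker(i_v\omega|_{Y_\pm})$. Here $W$ has the symplectic orientation
and $Y_\pm$ have the contact orientations, so $v$ points into $W$ along $Y_-$
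and out of $W$ along $Y_+$.

\begin{thm}[Chen]\label{main}
Let $G_-,G_+\subset U(2)$ be finite groups acting freely on $\s^3$, and give
$Y_\pm=\s^3/G_\pm$ the canonical contact structures. If a symplectic
cobordism $W$ from $Y_-$ to $Y_+$ is an $h$-cobordism, then $W$ is
diffeomorphic to $Y_-\times[0,1]$. In particular, every symplectic
$s$-cobordism from $\s^3/G$ to itself is diffeomorphic to a product.
\end{thm}

The last sentence is Theorem 1.2 of \cite{C2}. We state the result in this
form because our argument never uses the Whitehead torsion or an
identification of the two ends.

Let us compare the methods. Chen closes up $W$ to a symplectic orbifold and
sweeps it out by orbifold spheres. For lens spaces this is done in \cite{C1},
where the orbifold adjunction and intersection formulae are developed. For
non-abelian $G$ the main difficulty is to show that even one such sphere
exists. In \cite{C2} this takes an orbifold version of Taubes' theorem
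``$SW\Rightarrow Gr$'', an index computation for each family of groups in
Brieskorn's list, and a case by case study of degenerating curves. To our
knowledge this is the only earlier proof that covers all $G$.

We work on the universal cover instead. The usual objection to doing so is
that an invariant almost complex structure cannot be assumed generic. Here
the objection disappears, because the spheres we need have minimal area and
self-intersection $1$. They are therefore compact in moduli and regular for
\emph{every} compatible almost complex structure. Moreover, we never have to
look for an invariant sphere: the family of all spheres through a fixed point
is invariant automatically. The only nonelementary inputs are the textbook
facts recalled in \S2.

\begin{re}
(1) That pseudoholomorphic lines behave like the lines of a projective plane
is due to Gromov \cite{Gr}, and their use in recognizing $4$-manifolds is due
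to Gromov and McDuff \cite{Gr,McD}; see also \cite{Si}. Sweeping out the
cobordism by the spheres through the cone point is Chen's strategy
\cite{C1,C2}. The closed-up universal cover appears in the introduction of
\cite{C2} as well, in the discussion of a conjecture on smooth
$s$-cobordisms, but it is not used there to prove the theorem. Radial
coordinates built from normalized holomorphic curves through a point are
familiar from Lempert's work \cite{Le}. What we add is the observation that
these ideas, applied upstairs, give an invariant flow and hence the whole
theorem.

(2) The closest equivariant arguments we know are in Chen's survey
\cite[\S2]{C3}. There Gromov's line through two points is used to find an
invariant sphere for a cyclic action on $\CP^2$, and the action is then
linearized by \emph{applying} Theorem \ref{main}. The survey also linearizes
cyclic and metacyclic actions on the $4$-ball, even symplectically, by means
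of the two rulings of $\s^2\times\s^2$; compare \cite{CK}. That method needs
the group to preserve a pair of complex lines in $\C^2$, which excludes the
tetrahedral, octahedral and icosahedral types. A pencil in $\CP^2$ is
compatible with all of $U(2)$.

(3) We do not reprove the orbifold ``$SW\Rightarrow Gr$'' theorem of
\cite{C2}, or the result of \cite{C1} on cobordisms of lens spaces which are
only assumed to be homology cobordisms. Neither is used here.
\end{re}

The proof has three steps.
\begin{itemize}
\item[(1)] Cap off the universal cover $\widetilde W$ by neighborhoods of a
point $p$ and of a line $L$ in $\CP^2$. The deck group acts on the resulting
closed manifold $X$, preserving $p$, $L$ and an almost complex structure.
\item[(2)] Show that each point of $X\setminus(L\cup\{p\})$ equals $u(1)$ for
exactly one parametrized line $u$ with $u(0)=p$ and $u(\infty)\in L$. Then
$u(1)\mapsto u(e^t)$ is an invariant flow running from $p$ to $L$.
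\item[(3)] Check that the flow is transverse to the boundaries of small round
neighborhoods of $p$ and $L$.
\end{itemize}

The paper is organized as follows. In \S2 we recall the standard facts on
pseudoholomorphic spheres and state Gromov's theorem on lines in the form we
need. Theorem \ref{main} is proved in \S3. In \S4 we derive Gromov's theorem
from the standard facts.

\section{Pseudoholomorphic spheres in symplectic $4$-manifolds}

Let $(X,\omega)$ be a closed connected symplectic $4$-manifold, and let $J$
be any smooth $\omega$-compatible almost complex structure. Write
$\CP^1=\C\cup\{\infty\}$. For $A\in H_2(X;\Z)$, let $\M(A)$ be the space of
$J$-holomorphic maps $u:\CP^1\to X$ representing $A$, with the $C^\infty$
topology. We use the following facts, none of which requires $J$ to be
generic.

\begin{itemize}
\item[(A)] \emph{Adjunction and positivity of intersections}
\cite[\S\S2.5, 2.6 and Appendix E]{MS}. If $A$ is a primitive class, every
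$u\in\M(A)$ is simple. A simple sphere in a class $A$ with
$c_1(X)\cdot A=A\cdot A+2$ is an embedding. Two simple spheres with different
images, in classes $A$ and $A'$, meet in at most $A\cdot A'$ points, and if
equality holds they meet transversely.

\item[(B)] \emph{Automatic regularity} (\cite{HLS};
\cite[\S2.3 and Theorem C.1.10]{MS}). A real-linear Cauchy--Riemann operator
on a complex line bundle of degree $d\geq0$ over $\CP^1$ is surjective. Its
kernel has real dimension $2d+2$, and a nonzero element of the kernel has at
most $d$ zeros.

\item[(C)] \emph{The implicit function theorem} \cite[Chapter 3]{MS}. The
linearization of the Cauchy--Riemann equation at $u\in\M(A)$ is a real-linear
Cauchy--Riemann operator $D_u$ on $u^*TX$. It satisfies
$D_u(du(\zeta))=du(\bar\partial\zeta)$ for all vector fields $\zeta$ on
$\CP^1$. If every $D_u$ is surjective, then $\M(A)$ is a smooth manifold with
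$T_u\M(A)=\ker D_u$, and the map $(u,z)\mapsto u(z)$ is smooth.

\item[(D)] \emph{Gromov compactness without bubbling} \cite[Chapter 5]{MS}.
If $A$ has the smallest positive symplectic area among integral classes, then
every sequence in $\M(A)$ has a subsequence which converges in $\M(A)$ after
reparametrization by M\"obius transformations.
\end{itemize}

Now suppose that $X$ contains an embedded $J$-holomorphic sphere $L$ with
\begin{equation}\label{hyp}
H_2(X;\Z)=\Z\cdot[L]\qquad\text{and}\qquad L\cdot L=1 .
\end{equation}
Put $\M=\M([L])$, and call the image of a member of $\M$ a \emph{line}. The
following theorem involves no group action. Its proof is given in \S4.

\begin{thm}[Gromov]\label{lines}
Assume \eqref{hyp}. Then the following hold.
\begin{itemize}
\item[(1)] Every $u\in\M$ is an embedding. Two distinct lines meet in exactly
one point, and they meet transversely.
\item[(2)] $\M$ is a smooth $10$-manifold, and $(u,z)\mapsto u(z)$ is smooth.
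If a section $\eta\in T_u\M$ of $u^*TX$ vanishes at two distinct points, then
$\eta=du(\zeta)$ for a holomorphic vector field $\zeta$ on $\CP^1$.
\item[(3)] With $\Delta$ denoting the diagonal, the map
$$
\ev_{0,\infty}:\M\to (X\times X)\setminus\Delta,\qquad
u\mapsto(u(0),u(\infty)),
$$
is a surjective submersion. In particular, any two points lie on a line.
\end{itemize}
\end{thm}

By (1), two members of $\M$ with the same image differ by a M\"obius
transformation.

\section{Proof of the main result}

We begin by closing up the universal cover $\widetilde W$ of $W$. Let
$\Gamma$ be the group of deck transformations, and use the letters $\omega$
and $v$ for the lifts as well. Since $Y_\pm\subset W$ is a homotopy
equivalence, its preimage $\widetilde Y_\pm$ is the universal cover of
$Y_\pm$, and $\widetilde Y_\pm\subset\widetilde W$ is again a homotopy
equivalence. We may thus identify $\widetilde Y_\pm$ with $\s^3$ in such a
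way that $\Gamma$ acts through a representation $\rho_\pm:\Gamma\to U(2)$ and
$$
i_v\omega|_{\widetilde Y_\pm}=f_\pm\,\alpha_0
$$
for a nowhere vanishing invariant function $f_\pm$. Complex conjugation
reverses the sign of $\alpha_0$ and normalizes $U(2)$, so we may assume
$f_\pm>0$. No relation between $\rho_-$ and $\rho_+$ will be needed.

The flow of $v$ provides coordinates $(t,y)$, $y\in\s^3$, on a collar of
$\widetilde Y_\pm$, in which $i_v\omega=e^tf_\pm(y)\alpha_0$. Setting
$\sigma=e^tf_\pm(y)$, we have $\omega=d(\sigma\alpha_0)$ on the collars. Here
$\sigma\geq f_-(y)$ on the negative collar and $\sigma\leq f_+(y)$ on the
positive one.

Write $\CP^2=\C^2\cup L$, let $p$ be the origin of $\C^2$, and put $r=|x|$
for $x\in\C^2$. Fix a constant $c>\max f_\pm$ and take the $U(2)$-invariant
Fubini--Study form which equals $d\big(c\lambda_0/(1+r^2)\big)$ on $\C^2$. In
the coordinates
$$
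\sigma=\frac{cr^2}{1+r^2}\in(0,c),\qquad y=\frac{x}{r}\in\s^3
$$
on $\C^2\setminus\{p\}$, this form is also $d(\sigma\alpha_0)$. In two
separate copies of $\CP^2$ consider the caps
$$
N_-=\{p\}\cup\{\sigma\leq f_-(y)\},\qquad N_+=\{\sigma\geq f_+(y)\}\cup L,
$$
with $\Gamma$ acting on $N_\pm$ through $\rho_\pm$. Gluing by means of the
coordinates $(\sigma,y)$, we obtain a closed symplectic manifold
$$
X=N_-\cup\widetilde W\cup N_+
$$
with a symplectic action of the finite group $\Gamma$, which fixes $p$ and
preserves $L$. The function $r$ is defined and $\Gamma$-invariant on $N_-$
and on $N_+\setminus L$.

The piece $N_-\cup\widetilde W$ is contractible, because it deformation
retracts onto the ball $N_-$. It meets $N_+$ in a $3$-sphere, and $N_+$
deformation retracts onto $L$. The Mayer--Vietoris sequence gives
$H_2(X;\Z)=\Z\cdot[L]$. Also $L\cdot L=1$, as in $\CP^2$. So \eqref{hyp}
holds.

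Extend the Fubini--Study metrics of $N_\pm$ over $X$ and average over
$\Gamma$. Polar decomposition of $\omega$ with respect to the resulting
metric gives a $\Gamma$-invariant compatible almost complex structure $J$,
which is the standard complex structure on both caps. In particular $L$ is
$J$-holomorphic, and Theorem \ref{lines} applies.

We now introduce the pencil of lines through $p$. Let
$$
\Pen=\{u\in\M\mid u(0)=p,\ u(\infty)\in L\},\qquad
X^\circ=X\setminus(L\cup\{p\}).
$$
The line parametrized by $u\in\Pen$ contains $p$, so it is different from
$L$. By Theorem \ref{lines}(1) it meets $L$ only at $u(\infty)$, and
transversely. Hence $u(\C\setminus\{0\})\subset X^\circ$. The next
proposition is the heart of the proof.

\begin{prop}\label{pencil}
The space $\Pen$ is a smooth $4$-manifold, and
$\ev_1:\Pen\to X^\circ$, $u\mapsto u(1)$, is a diffeomorphism.
\end{prop}

\begin{proof}
By Theorem \ref{lines}(3), $\Pen=\ev_{0,\infty}^{-1}(\{p\}\times L)$ is a
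submanifold of codimension $6$ in the $10$-manifold $\M$. Its tangent space
at $u$ consists of those $\eta\in T_u\M$ with $\eta(0)=0$ and
$\eta(\infty)\in TL$.

Let $x\in X^\circ$. By Theorem \ref{lines}(1) and (3), exactly one line
passes through $p$ and $x$, and it meets $L$ in exactly one point $q$. The
points $p,x,q$ are distinct, so the line has exactly one parametrization in
$\M$ taking $0,1,\infty$ to $p,x,q$. Thus $\ev_1$ is bijective.

Suppose that $\eta\in T_u\Pen$ lies in the kernel of $d\ev_1$, that is,
$\eta(1)=0$. Since also $\eta(0)=0$, Theorem \ref{lines}(2) gives
$\eta=du(\zeta)$ with $\zeta$ holomorphic. Then $\eta(\infty)$ is tangent
both to the image of $u$ and to $L$, so it vanishes by transversality. The
holomorphic vector field $\zeta$ now has three zeros on $\CP^1$, whence
$\eta=0$. Thus $\ev_1$ is a bijective immersion between $4$-manifolds, and
therefore a diffeomorphism.
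\end{proof}

If $u$ belongs to $\Pen$, so does $z\mapsto u(e^tz)$. By Proposition
\ref{pencil}, the formula
$$
\phi_t(u(1))=u(e^t),\qquad u\in\Pen,\ t\in\R,
$$
therefore defines a smooth flow on $X^\circ$. It has two evident properties.
\begin{itemize}
\item[(i)] It commutes with $\Gamma$. Indeed, each $g\in\Gamma$ preserves
$J$, $p$ and $L$, so $g\circ u\in\Pen$ whenever $u\in\Pen$. Hence
$\phi_t(g(u(1)))=g(u(e^t))=g(\phi_t(u(1)))$.
\item[(ii)] Every orbit tends to $p$ as $t\to-\infty$, and to a point of $L$
as $t\to+\infty$.
\end{itemize}
It remains to look at the flow near $p$ and near $L$.

\begin{lem}\label{ends}
There is a compact set $K$, with $\widetilde W\subset K\subset X^\circ$, such
that the derivative of $r$ along the flow is positive on
$X^\circ\setminus K$.
\end{lem}

\begin{proof}
The set $\K=\ev_1^{-1}(\widetilde W)\subset\Pen$ is compact by Proposition
\ref{pencil}. By (ii) every orbit meets $\widetilde W$, so every point of
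$X^\circ$ has the form $u(e^t)$ with $u\in\K$ and $t\in\R$.

By compactness there is $\delta\in(0,\frac12)$ such that each $u\in\K$ maps
$\{|z|\leq2\delta\}$ into the interior of $N_-$, and
$\{|z|\geq1/(2\delta)\}\cup\{\infty\}$ into the interior of $N_+$. On these
discs $u$ is holomorphic in the ordinary sense. Using the affine coordinates
of the two caps, define $\C^2$-valued functions on $0<|w|\leq2\delta$ by
$$
h_-(w)=u(w)/w,\qquad h_+(w)=w\,u(1/w).
$$
Both extend holomorphically over $w=0$, and both are nowhere zero. For $h_-$
this holds because $u$ is an embedding with $u(0)=p$. For $h_+$ it holds
because $N_+$ misses the origin and $u$ meets $L$ only at $\infty$,
transversely.

By Cauchy's formula on the circle $|w|=2\delta$, the values $h_\pm(w)$ and
$h_\pm'(w)$ depend continuously on $(u,w)\in\K\times\{|w|\leq\delta\}$. This
set is compact, so $|h_\pm'|\leq C|h_\pm|$ on it for some constant $C>0$. For
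$e^{-|t|}\leq\delta$ we have $u(e^t)=e^th_\pm(e^{-|t|})$, where $\pm$ is the
sign of $t$. It follows that
$$
\frac{d}{dt}\log r(u(e^t))\geq1-Ce^{-|t|}.
$$
Choose $T$ with $e^{-T}<\min(\delta,1/C)$. Then
$K=\{u(e^t)\mid u\in\K,\ |t|\leq T\}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\epsilon>0$ so small and $R$ so large that
$$
B_-=\{r\leq\epsilon\}\subset N_-\qquad\text{and}\qquad
B_+=\{r\geq R\}\cup L\subset N_+
$$
lie in the interiors of the caps and are disjoint from $K$. Let
$S_\pm=\partial B_\pm$, and let $V$ be the complement in $X$ of the interiors
of $B_-$ and $B_+$. Each region $V\cap N_\pm$ is equivariantly the product of
$\s^3$ with an interval, by the radial segments. Hence $V/\Gamma$ is $W$ with
two collars attached, and is diffeomorphic to $W$.

By Lemma \ref{ends} the flow is transverse to $S_-$ and $S_+$. It always
leaves $B_-$ through $S_-$ and always enters $B_+$ through $S_+$, so an orbit
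crosses each of these spheres at most once. By (ii), every orbit does cross
$S_-$, and later $S_+$, and it lies in $V$ exactly between the two crossings.
For $y\in S_-$, let $\tau(y)>0$ be the time at which $\phi_t(y)$ reaches
$S_+$. The function $\tau$ is smooth by transversality, and
$\Gamma$-invariant by (i). Therefore
$$
S_-\times[0,1]\to V,\qquad (y,t)\mapsto\phi_{t\tau(y)}(y),
$$
is a $\Gamma$-equivariant diffeomorphism. Dividing by the free action of
$\Gamma$, we obtain
$$
W\cong V/\Gamma\cong(S_-/\Gamma)\times[0,1]\cong Y_-\times[0,1]. \qedhere
$$
\end{proof}

\section{Proof of Gromov's theorem on lines}

We deduce Theorem \ref{lines} from the facts (A)--(D) of \S2. The argument is
the classical one, and we include it for completeness.

\medskip

\emph{Embeddedness and intersections.}
Since $L$ is an embedded $J$-holomorphic sphere with $L\cdot L=1$, we have
$c_1(X)\cdot[L]=3$. The class $[L]$ is primitive, so by (A) every $u\in\M$ is
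simple, and then an embedding. Two distinct lines have intersection number
$1$, so they must meet. By (A) they meet only once, and transversely. This
proves (1).

\medskip

\emph{Regularity.}
Let $u\in\M$. As $u$ is an embedding, there is an exact sequence of complex
vector bundles
$$
0\longrightarrow T\CP^1\stackrel{du}{\longrightarrow}u^*TX
\longrightarrow\nu\longrightarrow0,
$$
where $T\CP^1$ has degree $2$ and the normal bundle $\nu$ has degree $1$. By
(C), the operator $D_u$ restricts to $\bar\partial$ on $T\CP^1$, so it
induces a real-linear Cauchy--Riemann operator $D^\nu$ on $\nu$. By (B), both
$\bar\partial$ and $D^\nu$ are surjective, with kernels of dimensions $6$ and
$4$. Hence $D_u$ is surjective with $10$-dimensional kernel, and (C) gives
the first sentence of (2).

Suppose that $\eta\in\ker D_u$ has two zeros. Its image in $\nu$ lies in
$\ker D^\nu$ and has two zeros, so it vanishes identically by (B). Thus
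$\eta=du(\zeta)$ for a vector field $\zeta$, and
$du(\bar\partial\zeta)=D_u\eta=0$ shows that $\zeta$ is holomorphic. This
proves (2).

\medskip

\emph{Existence.}
By (2), every element of the kernel of $d\ev_{0,\infty}$ at $u$ is of the
form $du(\zeta)$, where $\zeta$ is a holomorphic vector field vanishing at
$0$ and $\infty$. Such fields form a space of real dimension $2$. So
$d\ev_{0,\infty}$ has rank $8$, and $\ev_{0,\infty}$ is a submersion. In
particular its image is open. The image is the set of pairs of distinct
points lying on a common line, and it is nonempty because $L$ is a line.

The image is also closed in $(X\times X)\setminus\Delta$. Indeed, suppose
that $x_n,x_n'$ lie on the image of $u_n\in\M$, and that
$(x_n,x_n')\to(x,x')$ with $x\neq x'$. By \eqref{hyp}, $[L]$ has the smallest
positive area among integral classes. So by (D) we may assume that $u_n$
converges to some $u\in\M$, and the image of $u$ contains $x$ and $x'$.

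Since $(X\times X)\setminus\Delta$ is connected, $\ev_{0,\infty}$ is
surjective. This proves (3). \qed

\end{document}
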